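\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of inhomogeneous Strichartz estimates]{A direct proof of the inhomogeneous Strichartz estimates on manifolds with nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang and Quinn: on a compact manifold with nonpositive curvature, the inhomogeneous Strichartz estimates at frequency $\la$ hold without loss on time intervals of length $\la^{-1}\log\la$. All admissible pairs, including the double endpoint, are treated at once. The proof uses no bilinear restriction theorem, and it recovers the homogeneous estimates of Huang and Sogge instead of assuming them.
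\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ denotes a closed connected Riemannian manifold of dimension $d\ge2$, and $P=\sqrt{-\Delta_g}$. We are concerned with the Schr\"odinger equation
\begin{equation}\label{eq}
i\partial_tu+\Delta_gu=F,\qquad u(x,0)=f(x),
\end{equation}
whose solutions we measure in the norms
\[
\|u\|_{L^p_tL^q_x(M\times I)}=\Bigl(\int_I\|u(\cdot,t)\|_{L^q(M)}^p\,dt\Bigr)^{1/p}.
\]
A pair of exponents $(p,q)$ is called \emph{admissible} if
\begin{equation}\label{adm}
d\bigl(\tfrac12-\tfrac1q\bigr)=\tfrac2p,\qquad 2\le p<\infty,\qquad 2<q<\infty.
\end{equation}

Fix $\beta\in C_0^\infty((1/2,2))$. Burq, G\'erard and Tzvetkov \cite{BGT} showed that, on every $M$ and for every admissible pair,
\begin{equation}\label{hom}
\|e^{it\Delta_g}\beta(P/\la)f\|_{L^p_tL^q_x(M\times I)}\lesssim\|f\|_{L^2(M)},\qquad\la\gg1,
\end{equation}
when $I=[0,\la^{-1}]$. Implicit constants never depend on $\la$. For manifolds with nonpositive curvature, Blair, Huang and Sogge \cite{BHS} obtained estimates on the longer interval
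\[
I_\la=[0,\la^{-1}\log\la],
\]
and Huang and Sogge \cite{HS} proved that \eqref{hom} holds there for all admissible pairs. The corresponding result for the forcing term in \eqref{eq} is the main theorem of Huang and Quinn \cite{HQ}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Huang--Quinn]\label{thm}
Suppose that $M$ has nonpositive sectional curvature. If $(p_1,q_1)$ and $(p_2,q_2)$ are admissible and $\la\gg1$, then
\begin{equation}\label{main}
\Bigl\|\int_0^te^{i(t-s)\Delta_g}\beta(P/\la)F(\cdot,s)\,ds\Bigr\|_{L^{p_1}_tL^{q_1}_x(M\times I_\la)}
\lesssim\|F\|_{L^{p_2'}_tL^{q_2'}_x(M\times I_\la)}.
\end{equation}
\end{theorem}

The proof in \cite{HQ} starts from the theorem of \cite{HS}, which together with the Christ--Kiselev lemma settles every case except $p_1=p_2=2$. That case is handled by two nested height decompositions and a reworking of the endpoint argument of Keel and Tao \cite{KT}. It also requires the quasimode operators, flow-invariant cutoffs, commutator bounds and microlocalized kernel bounds of \cite{BHS,HS}. The deepest input is \cite[Proposition~2.3]{HS}, which rests on a Whitney decomposition and Lee's bilinear oscillatory integral theorem \cite{Lee}.

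We use none of these results. The argument below has three steps.
\begin{enumerate}
\item Cut the propagator into small frequency cubes, using ordinary Fourier multipliers in coordinate charts. The family of pieces obeys the Euclidean dispersive estimate for logarithmic times, so the Keel--Tao theorem applies to it as stated.
\item Show that two pieces with separated frequencies are seldom both as large as $\la^{d/4}$. Any small power saving is enough, and one follows from Plancherel's theorem and the local conservation of mass.
\item Deduce by convexity that a forcing term of critical height can be replaced by a forcing term for the family in (1) which has the same size and generates almost the same wave. This replacement is local in time, so it respects the restriction $s<t$. For this reason the double endpoint needs no separate treatment.
\end{enumerate}
Besides textbook analysis and comparison geometry, we quote only the Keel--Tao theorem, the short-time dispersive estimate and functional calculus of \cite{BGT}, and the Hadamard parametrix with B\'erard's bounds \cite{Berard}. Each is stated where it is used.

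Several of the ideas have earlier sources. Applying the Keel--Tao theorem to a microlocalized family is due to \cite{HS}. That microlocal cutoffs select few deck transformations was exploited in \cite{BS,BHS}, and decompositions at height $\la^{d/4}$ are used in \cite{BHS,HS,HQ}. The estimate in step (2) is a weak relative of \cite[Proposition~2.3]{HS}. The transversality behind it is that of Wolff \cite{Wolff}, Tao \cite{Tao03} and Lee \cite{Lee}, and it appears as an energy estimate across a hypersurface in \cite{Tao01,Bej,Candy}. In place of wave packets and induction on scales we use a $TT^*$ argument followed by a fourth moment bound, in the spirit of Mockenhaupt and Tao \cite{MT}. Step (3) combines a pointwise inequality of Bourgain--Guth type \cite{BG} with a familiar use of the Hahn--Banach theorem (see \cite{Gowers}). What this paper adds is the direct proof of step (2) and the replacement in step (3).

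The plan of the paper is the following. Section~2 sets up the decomposition and removes the short-time interactions. Section~3 discards the small and large values of the forcing terms, and Section~4 treats the remaining values and finishes the proof of Theorem~\ref{thm}. The two propositions used along the way, which are steps (1) and (2), are proved in Sections~5 and~6.

\section{Initial Reductions}

Put
\[
h=\la^{-1},\qquad N=\la^{\e},\qquad T=c_0\log N.
\]
The constant $c_0>0$ depends only on $M$ and is fixed in Section~5. The number $\e>0$ is chosen last, and $\la$ is large depending on it. We write $\lessapprox$ for $\lesssim$ with an additional factor $N^C$. \emph{The exponent $C$ in $N^C$ is always independent of $\e$.} Thus any fixed positive power of $h$ absorbs such factors once $\e$ is small.

For a family of operators $S(t):L^2(M)\to L^2(Y)$, where $Y$ is a measure space, and for functions $F,G$ on $Y\times\R$, write
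\begin{gather*}
S^*F=\int S(s)^*F(s)\,ds,\qquad [F]_i=h^{-1/p_i}\|F\|_{L^{p_i'}_tL^{q_i'}_x}\quad(i=1,2),\\
\cR_S(F,G)=\iint_{s<t}\langle S(s)^*F(s),S(t)^*G(t)\rangle\,ds\,dt.
\end{gather*}
Fix a real-valued $b\in C_0^\infty((1/2,2))$ and let $U(t)=e^{ith\Delta_g}b(hP)$.

\begin{proposition}\label{mainprop}
If $\e$ is small enough and $F,G$ are supported in $M\times[0,T]$, then
\begin{equation}\label{ret}
|\cR_U(F,G)|\lesssim[F]_2[G]_1.
\end{equation}
\end{proposition}

Let us see that this implies Theorem~\ref{thm}. Since $\|U^*F\|_2^2=2\Re\cR_U(F,F)$, the proposition with two equal pairs gives $\|U^*F\|_2\lesssim[F]_i$ whenever $F$ is supported in a time interval of length $T$. Cut $[0,\log\la]$ into $O(1)$ such intervals. The interaction of an interval with itself is controlled by \eqref{ret}, and that of two different intervals by the last bound and the Cauchy--Schwarz inequality. So both bounds hold on $[0,\log\la]$. By duality and the change of variables $t\mapsto ht$, they become \eqref{hom} on $I_\la$ with $\beta=b$ and \eqref{main} with $\beta=b^2$. Finally, a real $\beta$ equals $\frac14(\beta+\tilde\beta)^2-\frac14(\beta-\tilde\beta)^2$, where $\tilde\beta\in C_0^\infty((1/2,2))$ is real and equal to one on the support of $\beta$. The general case follows by linearity.

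\subsection*{Short times}
After rescaling time, the Keel--Tao theorem \cite[Theorem~1.2]{KT} reads as follows (see \cite{Hadama} for another proof of its endpoint case). If
\begin{equation}\label{disp}
\|S(t)\|_{L^2\to L^2}\lesssim1,\qquad\|S(t)S(s)^*\|_{L^1\to L^\infty}\lesssim(h|t-s|)^{-d/2}
\end{equation}
for $s,t$ in an interval, then for $F,G$ supported in that interval
\begin{equation}\label{KT}
\|S^*F\|_2\lesssim[F]_i,\qquad|\cR_S(F,G)|\lesssim[F]_2[G]_1.
\end{equation}
The constants depend only on the exponents and on the constants in \eqref{disp}.

By \cite[Lemma~2.5]{BGT}, $U$ satisfies \eqref{disp} on intervals of length $2\delta$ if $\delta\in(0,1)$ is small. We fix such a $\delta$, much smaller than the injectivity radius of $M$. Let $F_j$ denote the restriction of $F$ to $I_j=[j\delta,(j+1)\delta)$, and define the far part of $\cR_S$ by
\[
\cF_S(F,G)=\sum_{j\ge k+2}\langle S^*F_k,S^*G_j\rangle.
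\]
On $[0,T]$ this sum has $O(T^2)$ terms. If $S$ satisfies \eqref{disp} on intervals of length $2\delta$, then
\begin{equation}\label{near}
|\cR_S(F,G)-\cF_S(F,G)|\lesssim\sum_{0\le j-k\le1}[F_k]_2[G_j]_1\lesssim[F]_2[G]_1
\end{equation}
by \eqref{KT} and the Cauchy--Schwarz inequality, since $p_1',p_2'\le2$. It therefore suffices to prove that
\begin{equation}\label{goal}
|\cF_U(F,G)|\lesssim1\qquad\text{if }\ [F]_2\le1,\ \ [G]_1\le1.
\end{equation}
Under this normalization \eqref{KT} also gives
\begin{equation}\label{block}
\|U^*F_k\|_2+\|U^*G_j\|_2\lesssim1.
\end{equation}

\subsection*{Frequency cubes}
Fix a real $\varphi\in C_0^\infty((-1,1)^d)$ whose integer translates sum to one. Let $K$ be a large constant, chosen in Section~6 in terms of $d$ and $\varphi$ alone. Cover $M$ by finitely many normal coordinate balls $\Omega$, of radius much smaller than both $1$ and the injectivity radius, on which
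\begin{equation}\label{chart}
|g^{jk}(x)-\delta_{jk}|+\bigl|\tfrac12\partial_{x_j}\partial_{y_k}d_g(x,y)^2+\delta_{jk}\bigr|\le K^{-1},\qquad x,y\in\Omega.
\end{equation}
Let $\{\chi\}$ be a subordinate partition of unity. We regard each $\Omega$ as a subset of $\R^d$ and write $|\xi|_x^2=g^{jk}(x)\xi_j\xi_k$, summing over repeated indices. For $\nu\in N^{-1}\Z^d$ with $|\nu|\le5$, put
\[
\varphi_\nu(\xi)=\varphi(N(\xi-\nu)),\qquad A_{\chi,\nu}f=\varphi_\nu(hD)(\chi f),\qquad D=-i\partial.
\]
By \cite[Proposition~2.1]{BGT}, $\chi b(hP)$ is a semiclassical pseudodifferential operator with symbol $\chi(x)b(|\xi|_x)$, up to an error of norm $O(h)$ on $L^2$. This symbol vanishes for $|\xi|\ge3$, while $\sum_\nu\varphi_\nu$ is bounded and equals one for $|\xi|\le4$. Hence
\begin{equation}\label{tail}
\Bigl\|\chi U(t)f-\sum_\nu A_{\chi,\nu}U(t)f\Bigr\|_{L^2(\R^d)}\lesssim h\|f\|_2.
\end{equation}

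Let $Y$ be the disjoint union of copies of $\R^d$ indexed by the pairs $(\chi,\nu)$, and set
\[
V(t)=\bigl(A_{\chi,\nu}U(t)\bigr)_{\chi,\nu}:L^2(M)\to L^2(Y).
\]
The curvature assumption enters through the next proposition, proved in Section~5.

\begin{proposition}\label{kerprop}
If $\e$ is small enough, then $V$ satisfies \eqref{disp} on $[0,T]$. Moreover,
\begin{equation}\label{crude}
\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim Nh^{-d/2},\qquad\delta\le|t-s|\le T.
\end{equation}
\end{proposition}

By \eqref{KT} and \eqref{near}, it follows that for functions $F^\sharp,G^\sharp$ on $Y\times[0,T]$,
\begin{equation}\label{farV}
|\cF_V(F^\sharp,G^\sharp)|\lesssim[F^\sharp]_2[G^\sharp]_1.
\end{equation}
We shall deduce \eqref{goal} from \eqref{farV}.

\section{Small and Large Height Estimates}

Let $F,G$ be as in \eqref{goal}, and write $(p,q)=(p_2,q_2)$. Given $\Lambda>0$, split $F=F^-+F^+$, where $F^-$ is the restriction of $F$ to the set on which
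\[
|F(x,t)|\le\Lambda h^{-d/4}\cdot h^{-1/p}\|F(t)\|_{q'}.
\]
Here $1<q'<2$ and $\frac1p=\frac d2(\frac1{q'}-\frac12)$. Use this threshold to bound the first factor in each of $|F^-|^2=|F^-|^{2-q'}|F^-|^{q'}$ and $|F^+|=|F^+|^{1-q'}|F^+|^{q'}$. Since $[F]_2\le1$, integration gives
\begin{equation}\label{split}
\|F^-\|_{L^{p'}_tL^2_x}\le\Lambda^{1-q'/2},\qquad\|F^+\|_{L^{p'}_tL^1_x}\le\Lambda^{1-q'}h^{d/4}.
\end{equation}
We split $G$ in the same way, using $(p_1,q_1)$. All the pieces still satisfy the normalization in \eqref{goal}, and hence \eqref{block}.

To remove the small heights, take $\Lambda=N^{-n_1}$, where $n_1(1-q_i'/2)\ge1$ for $i=1,2$. Then $\|U^*F_k^-\|_2\lesssim\|F_k^-\|_{L^1_tL^2_x}\le N^{-1}$, and similarly for $G_j^-$. By \eqref{block}, replacing $F,G$ by $F^+,G^+$ changes $\cF_U(F,G)$ by $O(T^2/N)$, which is $O(1)$. We may therefore assume that
\begin{equation}\label{L1}
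\|F_k\|_{L^1_{t,x}}\le N^{n_1}h^{d/4},\qquad\|G_j\|_{L^1_{t,x}}\le N^{n_1}h^{d/4}.
\end{equation}

To remove the large heights, split the new $F$ and $G$ with $\Lambda=N^{n_2}$, where $n_2(q_i'-1)\ge n_1+2$ for $i=1,2$. Now $F_k^+$ and $G_j^+$ have $L^1$ norm at most $N^{-n_1-2}h^{d/4}$. By \eqref{crude} and \eqref{L1}, replacing $F,G$ by $F^-,G^-$ again changes $\cF_U(F,G)$ by $O(T^2/N)$. So, in addition to \eqref{L1}, we may assume that
\begin{equation}\label{L2}
\|F\|_{L^{p_2'}_tL^2_x}\le N^{n_2},\qquad\|G\|_{L^{p_1'}_tL^2_x}\le N^{n_2}.
\end{equation}
Note that $n_1<n_2$ depend only on the exponents.

\section{Intermediate Height Estimate}

For the remaining heights we need the following local fact, proved in Section~6.

\begin{proposition}\label{transprop}
Fix $m\ge1$ and let $\e$ be small enough. Let $\|f\|_2\le1$ and
\[
u=A_{\chi,\nu}U(t)f,\qquad v=A_{\chi,\mu}U(t)f,\qquad|\nu-\mu|\ge K/N.
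\]
If $E$ is the subset of $\R^d\times I_j$ on which $\min(|u|,|v|)>N^{-m}h^{-d/4}$, then
\[
\|\min(|u|,|v|)\|_{L^2(E)}\lesssim N^{-m/4}.
\]
\end{proposition}

It allows us to move a forcing term from $M$ to $Y$.

\begin{lemma}\label{lift}
Fix an admissible pair $(p,q)$ and $n\ge1$, and let $\e$ be small enough. Suppose that $F$ is supported in $M\times I_j$ and
\[
\|F\|_{L^{p'}_tL^2_x}+h^{-d/4}\|F\|_{L^1_{t,x}}\lesssim N^n.
\]
Then there is a function $F^\sharp$ on $Y\times I_j$ such that
\[
\|F^\sharp(t)\|_{L^{q'}(Y)}\lesssim\|F(t)\|_{L^{q'}(M)}\qquad\text{and}\qquad\|U^*F-V^*F^\sharp\|_2\lesssim N^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_2\le1$, fix $\chi$, and put $u_\nu=A_{\chi,\nu}U(t)f$. At each point, compare every $\nu$ with an index at which $|u_\nu|$ is largest. This gives
\[
\Bigl|\sum_\nu u_\nu\Bigr|\le(2K+1)^d\max_\nu|u_\nu|+\sum_{|\nu-\mu|\ge K/N}\min(|u_\nu|,|u_\mu|).
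\]
The last sum has $O(N^{2d})$ terms. Each is at most $N^{-m}h^{-d/4}$ off the corresponding set $E$ of Proposition~\ref{transprop}. Its restriction to $E$ is $O(N^{-m/4})$ in $L^2_tL^2_x$ and $O(1)$ in $L^\infty_tL^2_x$, hence $O(N^{-m/(2p)})$ in $L^p_tL^2_x$. Take $m=2p(2d+n+1)$, integrate against $|F|$, sum over $\chi$, and use \eqref{tail}. For small $\e$ we obtain
\begin{equation}\label{support}
|\langle f,U^*F\rangle|\le C_1\sum_\chi\iint_{\Omega\times I_j}\max_\nu|A_{\chi,\nu}U(t)f|\,|F|\,dx\,dt+C_1N^{-1}.
\end{equation}

Let $\mathcal C$ be the convex set of functions $H=(H_{\chi,\nu})$ on $Y\times I_j$ such that $\sum_\nu|H_{\chi,\nu}|\le C_1\mathbf 1_\Omega|F|$ pointwise for each $\chi$. The first term on the right of \eqref{support} equals $\sup_{H\in\mathcal C}\Re\langle f,V^*H\rangle$, as one sees by placing all of $H$ on a maximizing index at each point. By the Hahn--Banach theorem,
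\[
\operatorname{dist}(U^*F,V^*\mathcal C)=\sup_{\|f\|_2\le1}\Bigl(\Re\langle f,U^*F\rangle-\sup_{H\in\mathcal C}\Re\langle f,V^*H\rangle\Bigr)\le C_1N^{-1}.
\]
So some $F^\sharp\in\mathcal C$ satisfies the second conclusion. Every element of $\mathcal C$ satisfies the first, because the $\ell^1$ norm dominates the $\ell^{q'}$ norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
By \eqref{L1} and \eqref{L2}, the lemma applies with $n=n_2$ to every $F_k$ and every $G_j$. Adding up the resulting functions, we get $F^\sharp$ and $G^\sharp$ on $Y\times[0,T]$ with $[F^\sharp]_2+[G^\sharp]_1\lesssim1$. By \eqref{block} and \eqref{farV},
\[
\cF_U(F,G)=\cF_V(F^\sharp,G^\sharp)+O(T^2/N)=O(1).
\]
This is \eqref{goal}.
\end{proof}

\section{Proof of Proposition~\ref{kerprop}}

Let $\tilde M$ be the universal cover of $M$, with distance $\tilde d$ and deck group $\Gamma$. We identify each $\Omega$ with a fixed lift. By the theorems of Cartan--Hadamard and Rauch, $\exp_x:T_x\tilde M\to\tilde M$ is a diffeomorphism whose differential shortens no vector. In particular, its Jacobian $\Theta(x,y)$ at $\exp_x^{-1}y$ is at least one. Iterating the time-one geodesic flow of the compact manifold $M$ shows that each derivative of $(x,Z)\mapsto\exp_xZ$ is $O(e^{C|Z|})$. By the inverse function theorem, each derivative of $\exp_x^{-1}y$, of $\tilde d^{\,2}$ and of $\Theta^{-1/2}$ is then $O(e^{C\tilde d(x,y)})$; see also \cite[Appendix~B]{Keeler}. Since volumes of balls grow at most exponentially, we can fix $c_0$ so that
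\begin{equation}\label{c0}
\begin{gathered}
\#\{\gamma\in\Gamma:\tilde d(x,\gamma y)\le6T\}\lesssim N,\\
\exp_x\text{ is $O(N^{1/2})$-Lipschitz on }\{|Z|\le4T\}.
\end{gathered}
\end{equation}

We use the Hadamard parametrix in the following form (\cite{Berard}; see also \cite[\S\S2.4, 3.6]{Sogge}). For a large fixed $J$, the kernel of $\cos(r\sqrt{-\Delta})$ on $\tilde M$ is
\begin{equation}\label{had}
\sum_{k=0}^J\frac{\alpha_k(x,y)}{(2\pi)^d}\int_{\R^d}e^{i\tilde d(x,y)\xi_1}\,(-\partial_\vartheta)^k\cos(r\sqrt\vartheta)\Big|_{\vartheta=|\xi|^2}\,d\xi+R(r,x,y),
\end{equation}
where $\alpha_0=\Theta^{-1/2}$, $|\alpha_k|\lesssim e^{C\tilde d(x,y)}$ and $|R|\lesssim e^{C|r|}$. All terms vanish for $\tilde d(x,y)>|r|$, and the kernel of $\cos(rP)$ is the sum of \eqref{had} over the pairs $(x,\gamma y)$, $\gamma\in\Gamma$.

Call a function \emph{tame} if it and each of its derivatives is $\lessapprox1$. If $a$ is tame on a Euclidean space and $\phi$ is real and tame within distance $N^{-C}$ of the support of $a$, then for all $z$ and $w$
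\begin{equation}\label{taylor}
\bigl|(ae^{i\phi/h})(z+w)-(ae^{i\phi/h})(z)\,e^{iw\cdot\nabla\phi(z)/h}\bigr|\lessapprox|w|+|w|^2/h.
\end{equation}
This is Taylor's formula when $a(z)\ne0$ and $|w|\le N^{-C}$. Otherwise it follows from the bounds for $a$ and $\nabla a$.

\begin{lemma}\label{kernel}
Fix $m\ge1$, let $N^{-m}\le|t|\le T$, and put
\[
\phi_\gamma=\frac{\tilde d(x,\gamma y)^2}{4t},\qquad a_\gamma=(4\pi it)^{-d/2}\,\Theta(x,\gamma y)^{-1/2}\,b^2\Bigl(\frac{\tilde d(x,\gamma y)}{2|t|}\Bigr).
\]
On the product $\Omega\times\Omega'$ of any two charts, the kernel of $U(s+t)U(s)^*$ is
\begin{equation}\label{wkb}
h^{-d/2}\Bigl(\sum_{\gamma\in\Gamma}a_\gamma e^{i\phi_\gamma/h}+O(N^Ch^{1/2})\Bigr).
\end{equation}
The kernel of $A_{\chi,\nu}U(s+t)U(s)^*A_{\chi',\mu}^*$ on $\R^d\times\R^d$ has the same form, with $a_\gamma$ replaced by
\begin{equation}\label{amp}
\chi(x)\chi'(y)\,\varphi_\nu(\partial_x\phi_\gamma)\,\varphi_\mu(-\partial_y\phi_\gamma)\,a_\gamma.
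\end{equation}
\end{lemma}

\begin{proof}
The first operator is $\Psi(P^2)$, where $\Psi(\vartheta)=e^{-ith\vartheta}b^2(h\sqrt\vartheta)$. Write
\[
\Psi(\vartheta)=\int\omega(r)\cos(r\sqrt\vartheta)\,dr,\qquad\omega(r)=\frac1{2\pi}\int e^{-ir\tau}\Psi(\tau^2)\,d\tau.
\]
Van der Corput's lemma gives $|\omega|\lesssim(h|t|)^{-1/2}$. For $|r|\ge5T$ the phase is nonstationary, so $\omega$ and its derivatives are $O((h/|r|)^n)$ there for every $n$. We may therefore cut $\omega$ off smoothly to $|r|\le6T$, insert \eqref{had}, and then remove the cutoff from the terms of the sum in $k$, with errors $O(h^n)$. By \eqref{c0}, the kernel is
\[
\sum_{\tilde d(x,\gamma y)\le6T}\ \sum_{k=0}^J\frac{(-1)^k\alpha_k(x,\gamma y)}{(2\pi)^d}\int e^{i\tilde d(x,\gamma y)\xi_1}\Psi^{(k)}(|\xi|^2)\,d\xi+O(N^Ch^{-1/2}).
\]
The error is acceptable because $d\ge2$. Now $\Psi^{(k)}(|\xi|^2)=h^ke^{-ith|\xi|^2}b_k(h\xi)$, where $b_k$ is tame and supported in $|\xi|\le2$, and $b_0(\xi)=b^2(|\xi|)$. By stationary phase with a quadratic phase, uniformly in $w\in\R^d$,
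\[
\frac1{(2\pi)^d}\int e^{iw\cdot\xi-ith|\xi|^2}b_k(h\xi)\,d\xi=\frac{e^{i|w|^2/(4ht)}}{(4\pi iht)^{d/2}}\Bigl(b_k\Bigl(\frac w{2t}\Bigr)+O(N^Ch)\Bigr).
\]
So $k=0$ gives the main term of \eqref{wkb}, and the terms with $k\ge1$ go into the error.

The second kernel is obtained by multiplying the first by $\chi(x)\chi'(y)$ and applying $\varphi_\nu(hD_x)\varphi_\mu(-hD_y)$. This multiplier is convolution with a modulated, $L^1$-normalized Schwartz function at scale $hN$. It therefore preserves the size of the error. By \eqref{taylor}, it acts on each main term as it would on a plane wave of frequency $\nabla_{x,y}\phi_\gamma/h$, up to an error $O(N^Ch)$. This gives \eqref{amp}.
\end{proof}

We can now prove Proposition~\ref{kerprop}. Since $\Theta\ge1$, we have $|a_\gamma|\lesssim|t|^{-d/2}$, so \eqref{crude} follows from \eqref{wkb} and \eqref{c0}. The $L^2$ bound for $V(t)$ follows from Plancherel's theorem. The dispersive bound for $V$ asks that each kernel $A_{\chi,\nu}U(s+t)U(s)^*A_{\chi',\mu}^*(x,y)$ be $O((h|t|)^{-d/2})$. For $|t|\le\delta$ this follows from the bound for $U$, since the $A_{\chi,\nu}$ are uniformly bounded on $L^\infty$.

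Let $\delta\le|t|\le T$. The covector $\partial_x\phi_\gamma$ is dual to $-\exp_x^{-1}(\gamma y)/(2t)$, and distinct points of the orbit $\Gamma y$ are uniformly separated. Hence \eqref{c0} gives
\[
|\partial_x\phi_\gamma-\partial_x\phi_{\gamma'}|\gtrsim T^{-1}N^{-1/2}\gg N^{-1}\qquad\text{if }\gamma\ne\gamma'\text{ and }a_\gamma a_{\gamma'}\ne0.
\]
So at each point at most one of the amplitudes \eqref{amp} is nonzero. Since $N^Ch^{1/2}\le T^{-d/2}$ for small $\e$, the kernel is $O((h|t|)^{-d/2})$, as required. \qed

\section{Proof of Proposition~\ref{transprop}}

We write $z=(x,t)$ and $z'=(y,s)$ for points of $\R^{d+1}$, and put $\sigma=h^{1/3}$. Norms are those of $L^2(\R^{d+1})$ unless indicated otherwise. The exponent in $N^C$ may depend on $m$.

Multiply $v$ by a smooth cutoff in $t$ at unit scale, equal to one on $I_j$, and call the result $v$ again. Extend $g^{jk}$ from $\Omega$ to $\R^d$ with bounded derivatives, and let $L=hD_t+hD_jg^{jk}hD_k$. Then
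\begin{equation}\label{quasi}
\|(hD_x)^\alpha v\|\lesssim1\quad(|\alpha|\le2),\qquad\|Lv\|\lesssim hN.
\end{equation}
The first bound is clear from the frequency support of $v$. For the second, note that $hD_t-h^2\Delta_g$ annihilates $U(t)f$, whose semiclassical derivatives are bounded in $L^2(M)$. This operator and $L$ both differ from $hD_t+g^{jk}hD_jhD_k$ by $h$ times a first order operator in $hD_x$. Commuting with $\chi$ and with the time cutoff costs $O(h)$. Commuting $g^{jk}$ with $\varphi_\mu(hD)$ costs $O(hN)$, since by Young's inequality
\begin{equation}\label{comm}
\bigl\|[\tilde\varphi(N(hD-\mu)),\kappa]\bigr\|_{L^2(\R^d)\to L^2(\R^d)}\lesssim hN\operatorname{Lip}(\kappa)
\end{equation}
for any fixed $\tilde\varphi\in C_0^\infty$ and any Lipschitz function $\kappa$.

\subsection*{Step 1: a $TT^*$ argument}
Let $H=\mathbf 1_E\min(|u|,|v|)\,u/|u|$ and $\Phi=h^{-d/4}H$. We must show that $\|H\|^4\lesssim N^{-m}$. By the definition of $E$,
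\begin{equation}\label{Phi}
|\Phi|\le N^m|v|^2,\qquad\text{so that}\qquad\|\Phi\|_{L^1}\lessapprox1.
\end{equation}
Write $A=A_{\chi,\nu}$. Since $\|H\|^2\le\langle u,H\rangle=\langle f,(AU)^*H\rangle$, we have
\[
\|H\|^4\le\iint\langle AU(t)U(s)^*A^*H(s),H(t)\rangle\,ds\,dt.
\]
Let $\eta$ be smooth, with $\eta=0$ on $[-1,1]$ and $\eta=1$ outside $[-2,2]$. Inserting the factor $\eta(N^m(t-s))$ changes the integral by $O(N^{-m})$, because $\|H(t)\|_{L^2_x}\lesssim1$. Lemma~\ref{kernel} applies to what remains. As $\Omega$ and $\delta$ are small, only the identity element of $\Gamma$ contributes. The kernel thus becomes $h^{-d/2}(ae^{i\phi/h}+O(N^Ch^{1/2}))$, where
\[
\phi(z,z')=\frac{d_g(x,y)^2}{4(t-s)},
\]
the amplitude $a(z,z')$ is tame, and on its support
\begin{equation}\label{supp}
\begin{gathered}
x,y\in\operatorname{supp}\chi,\qquad N^{-m}\le|t-s|\le1,\\
|\partial_x\phi-\nu|\le d/N,\qquad|\partial_y\phi+\nu|\le d/N.
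\end{gathered}
\end{equation}
Put
\[
W(z)=\int(ae^{i\phi/h})(z,z')\,\Phi(z')\,dz'.
\]
By \eqref{Phi}, $\int|W\Phi|\lessapprox\|Wv\|$, and so
\[
\|H\|^4\lesssim N^{-m}+N^C\bigl(h^{1/2}+\|Wv\|\bigr).
\]
Since $\e$ may be taken small, it suffices to prove that
\begin{equation}\label{Wv}
\|Wv\|^2\lessapprox\sigma.
\end{equation}

\subsection*{Step 2: Plancherel's theorem on small balls}
At scale $\sigma^2$, $W$ is nearly a superposition of plane waves and $v$ nearly solves an equation with constant coefficients. To use this, fix $\psi\in\mathcal S(\R^{d+1})$ with $\|\psi\|=1$ and Fourier transform supported in the unit ball. For $z,w\in\R^{d+1}$ put
\begin{align*}
v_z(w)&=\sigma^{-(d+1)}\psi(w/\sigma^2)\,v(z+w),\\
W_z(w)&=\int e^{iw\cdot\nabla_z\phi(z,z')/h}\,(ae^{i\phi/h})(z,z')\,\Phi(z')\,dz'.
\end{align*}
By \eqref{taylor} and \eqref{Phi}, $|W(z+w)-W_z(w)|\lessapprox\sigma(1+|w|/\sigma^2)^2$. Therefore
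\begin{equation}\label{window}
\|Wv\|^2=\int\|W(z+\cdot)v_z\|^2\,dz\lessapprox\int\|W_zv_z\|^2\,dz+\sigma^2.
\end{equation}
For $\zeta=(\xi,\tau)$ let $Q_x(\zeta)=\tau+|\xi|_x^2$, the principal symbol of $L$ frozen at $x$. Then \eqref{quasi} gives
\begin{equation}\label{frozen}
\int\bigl(\|v_z\|^2+\sigma^{-2}\|Q_x(hD_w)v_z\|^2\bigr)\,dz\lessapprox1.
\end{equation}
Indeed, a derivative $hD_w$ falling on $\psi(w/\sigma^2)$ produces a factor $h/\sigma^2=\sigma$. Freezing the coefficients produces a factor $O(|w|)$, which contributes $O(\sigma^2)$ since $\psi$ decays rapidly.

Let a hat denote the unitary semiclassical Fourier transform. Then
\[
\widehat{W_zv_z}(\zeta)=\int\widehat{v_z}(\zeta-\nabla_z\phi)\,ae^{i\phi/h}\,\Phi(z')\,dz'.
\]
Since $\sigma\ll1/N$, the function $\widehat{v_z}$ is supported in $|\xi-\mu|\le d/N$. By \eqref{supp}, the integral vanishes unless
\begin{equation}\label{xi}
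|\xi-\mu-\nu|\le2d/N.
\end{equation}
For fixed $z$ and $\zeta$, define functions of $z'$ by
\[
\ell(z')=Q_x(\zeta-\nabla_z\phi(z,z')),\qquad\kappa(z')=|a(z,z')|\,\bigl(1+\ell(z')^2/\sigma^2\bigr)^{-1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{Phi} give
\[
|\widehat{W_zv_z}(\zeta)|^2\le N^m\|\kappa v\|^2\int_{a\ne0}\bigl[(1+\sigma^{-2}Q_x^2)\,|\widehat{v_z}|^2\bigr](\zeta-\nabla_z\phi)\,|\Phi(z')|\,dz'.
\]
We claim that, uniformly in $z$ and in $\zeta$ satisfying \eqref{xi},
\begin{equation}\label{flux}
\|\kappa v\|^2\lessapprox\sigma.
\end{equation}
Granting this, integrate the preceding inequality in $\zeta$ and then in $z$. By \eqref{Phi} and \eqref{frozen} we get $\int\|W_zv_z\|^2\,dz\lessapprox\sigma$, and \eqref{Wv} follows from \eqref{window}.

\subsection*{Step 3: conservation of mass}
The claim \eqref{flux} says that $v$ has little mass near the hypersurface $\ell=0$. The reason is that $v$ travels along the vector field
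\[
X=\partial_s+2g^{jk}(y)\mu_j\partial_{y_k},
\]
which is transverse to that hypersurface.

To verify the transversality, put $\rho=|\nu-\mu|\ge K/N$ and $\theta(z')=\partial_x\phi(z,z')$. The phase satisfies $\partial_t\phi=-|\partial_x\phi|_x^2$ and $\partial_s\phi=|\partial_y\phi|_y^2$. The first identity and the $x$-derivative of the second give
\[
\ell=\tau+|\theta|_x^2+|\xi-\theta|_x^2,\qquad X\theta=2g^{jk}(y)(\mu_j+\partial_{y_j}\phi)\,\partial_{y_k}\theta.
\]
By \eqref{chart}, $2(t-s)\partial_y\theta=-\mathrm{Id}+O(1/K)$. Together with \eqref{supp} and \eqref{xi}, this shows that on the support of $a$
\[
\partial_\theta\ell=2(\nu-\mu)+O(\rho/K),\qquad(t-s)X\theta=\nu-\mu+O(\rho/K),
\]
with constants depending only on $d$. Hence, if $K$ is large,
\begin{equation}\label{trans}
(t-s)X\ell\ge\rho^2,\qquad|(t-s)\partial_y\ell|\le2\rho.
\end{equation}

The local conservation law for the mass of $v$ is
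\[
\partial_s|v|^2+2\,\partial_{y_j}\Re\bigl(g^{jk}\,\bar v\,hD_kv\bigr)=-2h^{-1}\Im(\bar vLv).
\]
Testing it against a real $B\in C_0^\infty(\R^{d+1})$ yields
\[
\int(XB)|v|^2+2\Re\int g^{jk}(\partial_{y_j}B)\,\bar v\,(hD_k-\mu_k)v=2h^{-1}\Im\int B\,\bar vLv.
\]
Take $B(z')=\sigma(t-s)|a|^2\arctan(\ell/\sigma)$. Then $|B|\lessapprox\sigma$ and $\nabla B=(t-s)\kappa^2\nabla\ell+O(N^C\sigma)$. By \eqref{quasi} and \eqref{trans},
\begin{equation}\label{absorb}
\rho^2\|\kappa v\|^2\le8\rho\,\|\kappa v\|\,\|\kappa(hD_y-\mu)v\|+O(N^C\sigma).
\end{equation}

Finally, fix a vector-valued $\tilde\varphi\in C_0^\infty(\R^d)$ with $\tilde\varphi(\xi)=\xi$ on the support of $\varphi$. Then $(hD_y-\mu)v=N^{-1}\tilde\varphi(N(hD_y-\mu))v$. Since $\operatorname{Lip}(\kappa)\lessapprox\sigma^{-1}$, the commutator bound \eqref{comm} gives
\[
\|\kappa(hD_y-\mu)v\|\le N^{-1}\|\tilde\varphi\|_\infty\|\kappa v\|+O(N^C\sigma^2).
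\]
Insert this into \eqref{absorb} and recall that $N^{-1}\le\rho/K$. If $K\ge16\|\tilde\varphi\|_\infty$, we obtain
\[
\rho^2\|\kappa v\|^2\le\tfrac12\rho^2\|\kappa v\|^2+O(N^C\sigma).
\]
As $\rho\ge N^{-1}$, this proves \eqref{flux}. The proof of Proposition~\ref{transprop}, and with it that of Theorem~\ref{thm}, is complete. \qed

\end{document}
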